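\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof that Algebraic Semigroups\\ are Strongly $\pi$-regular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x$ be a rational point of an algebraic semigroup $S$, linear or not,
over an arbitrary field $F$. We give a short proof of the theorem of Brion
and Renner that some power of $x$ lies in a subgroup of $S(F)$. It rests
on a single application of the fact that the image of a dominant morphism
contains a nonempty open set, and it identifies the least such power.

\smallskip\noindent
\textbf{Keywords:} algebraic semigroup, strong $\pi$-regularity, idempotent.\\
MSC classes: 20M14, 20M32.
\end{abstract}

\section{Introduction}
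\label{sec:intro}

A theorem of Brion and Renner (see \cite[Thm.~1]{BR}) asserts that $S(F)$
is strongly $\pi$-regular for every algebraic semigroup $S$ over a field
$F$. The linear case, over an algebraically closed field, goes back to
Putcha \cite[Thm.~3.18]{Put}. The proof in \cite{BR} reduces to an
irreducible semigroup, runs an induction on dimension using the results
of \cite{Br} on idempotents and minimal ideals, and obtains rationality
from a computation of tangent maps.

Two later arguments are closer to the one given here. Brion
\cite[Sec.~2.1]{Br2} found a short proof that idempotents exist, by
passing to an uncountable field and covering a variety with countably
many constructible sets; he then obtained rational idempotents from
tangent spaces and Galois descent. Halevi \cite[Sec.~3.1]{Hal} showed
in a few lines that every {\em stable} semigroup is strongly
$\pi$-regular. Combined with the stability of algebraically closed
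fields, this gives the theorem over such fields; it does not apply
directly to unstable fields like $\mathbb{Q}$ or $\mathbb{R}$. Both
authors proceed by showing that a high power of an element divides a
lower one, and that idea is also the basis of our proof.

The aim of this note is to obtain the full theorem with neither model
theory, nor field extensions, nor any prior result on algebraic
semigroups. The point is that, for a suitable closed subsemigroup $T$,
the pairs (low power, high power) are dense in $T \times T$, and hence
so are the reversed pairs. This is a Zariski version of the interchange
of two limits familiar from stability theory, and it takes the place of
the appeal to that theory. It makes $T$ a monoid at once, and rationality
follows by inverting an automorphism.

Throughout, $k$ is an algebraically closed field. A {\em variety} is a
reduced separated scheme of finite type over $k$, possibly reducible,
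and is identified with its set of $k$-points. A variety or morphism is
{\em defined over} a subfield $F$ if it comes from $F$ by base change.
Besides the noetherianity of varieties, we use the weak form of
Chevalley's theorem (see \cite[Thm.~1.9.5]{Spr}):
\begin{itemize}
\item[(C)] {\em The image of a morphism of nonempty varieties contains
a nonempty open subset of its closure.}
\end{itemize}

\section{The Main Results}
\label{sec:result}

\begin{theorem}\label{thm:main}
Suppose that the algebraic semigroup $S$ is defined over a subfield $F$
of $k$, and let $x \in S(F)$. Then $x^n$ is a unit of the monoid
$eS(F)e$ for some $n > 0$ and some idempotent $e \in S(F)$. In other
words, $S(F)$ is strongly $\pi$-regular.
\end{theorem}

\begin{proof}
For $m > 0$, let $T_m$ be the closure of $\{ x^m, x^{m+1}, \ldots \}$ in
$S$. Being the closure of a commutative subsemigroup, $T_m$ is a
commutative subsemigroup. These closed sets decrease, so we may choose
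$n$ such that
\[
T := T_n = T_{n+1} = T_{n+2} = \cdots
\]

\begin{lemma}\label{lem:monoid}
$T$ has a neutral element $e$, and $x^n y = e$ for some $y \in T$.
\end{lemma}

\begin{proof}
The set
\[
A := \{ (x^i,x^j) \mid i \geq n, \ j \geq i + 2n \}
\]
is dense in $T \times T$. Indeed, its closure contains
$\{ x^i \} \times T_{i+2n} = \{ x^i \} \times T$ for each $i \geq n$,
and hence contains $T \times T$. Moreover, $A$ lies in the image of the
morphism
\[
\phi : T \times T \longrightarrow T \times T, \quad
(a,b) \longmapsto (a,ab),
\]
since $(x^i,x^j) = \phi(x^i,x^{j-i})$. By (C), that image contains a
nonempty open subset of $T \times T$. So it meets the mirror image of
$A$ under $(a,b) \mapsto (b,a)$, which is dense as well. This means that
\[
x^i = x^j b \quad \text{for some } i \geq n, \ j \geq i + 2n
\text{ and } b \in T.
\]
Put $y := x^{j-i-n} b \in T$ and $e := x^n y \in T$. Then $x^i e = x^i$.
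Thus the closed set $\{ t \in T \mid te = t \}$ contains $x^m$ for all
$m \geq i$, and so equals $T_i = T$.
\end{proof}

It remains to see that $e$ and $y$ lie in $S(F)$. The morphism
$f : S \to S$, $s \mapsto x^n s$, is defined over $F$. It restricts to
an automorphism of the variety $T$, with inverse $t \mapsto yt$. Since
\[
f(e) = x^n \in S(F) \quad \text{and} \quad f(y) = e,
\]
a standard fact (Lemma \ref{lem:rational} below) gives first
$e \in S(F)$ and then $y \in S(F)$. Hence $x^n$ and $y$ are mutually
inverse elements of $eS(F)e$.
\end{proof}

The automorphism $t \mapsto x^n t$ also occurs in the tangent space
argument of \cite{BR}. All we needed here is that its inverse preserves
rational points; for completeness, we include a proof.

\begin{lemma}\label{lem:rational}
Let a variety $X$ and a morphism $f : X \to X$ be defined over $F$, and
let $T$ be the closure of a subset $P$ of $X(F)$. Assume that $f$
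restricts to an automorphism of the variety $T$. If $t \in T$ and
$f(t) \in X(F)$, then $t \in X(F)$.
\end{lemma}

\begin{proof}
On an affine open subset defined over $F$, any regular function can be
written as $\sum c_r g_r$, with the $g_r$ defined over $F$ and the
$c_r \in k$ linearly independent over $F$. If it vanishes on $P$, then
so does every $g_r$. Thus $T$ is defined over $F$ (this is
\cite[Lem.~11.2.4]{Spr}). So the scheme-theoretic fiber of $f\vert_T$
at the $F$-point $f(t)$ comes by base change from a closed
$F$-subscheme $Z$. As $f\vert_T$ is an automorphism, that fiber is the
reduced point $t$. Hence $Z = \operatorname{Spec}(R)$ with
$R \otimes_F k = k$, that is, $R = F$.
\end{proof}

\begin{remark}\label{rem:index}
Two subgroups of a semigroup that share an element $g$ have the same
neutral element: writing their neutral elements as $e_1 = g g_1$ and
$e_2 = g_2 g$, we get $e_1 = e_2 e_1 = e_2$. So every subgroup of $S$
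that contains a power of $x$ has the neutral element $e$ of
Lemma~\ref{lem:monoid}. As in \cite{BR}, we denote it by $e(x)$.

The above proof gives the best possible exponent. Namely, {\em the
following conditions on $m > 0$ are equivalent:}
\begin{enumerate}
\item[(i)] $T_m = T$;
\item[(ii)] {\em $x^m$ lies in a subgroup of $S(F)$;}
\item[(iii)] {\em $x^m$ lies in a subgroup of $S$.}
\end{enumerate}
Indeed, if (i) holds then we may take $n = m$ in the proof, which gives
(ii), and (ii) clearly implies (iii). If (iii) holds, then
$x^m = x^m e$. Thus $x^l = x^l e \in x^l T_n \subseteq T_{n+l} = T$ for
all $l \geq m$, and (i) follows. Note also that (i) remains true when
$m$ is increased.
\end{remark}

To conclude, we recover the uniform version of the theorem. The
deduction, by means of generic points, is that of \cite[Cor.~1]{BR}.

\begin{corollary}\label{cor:uniform}
For every algebraic semigroup $S$ defined over $F$, there is an integer
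$N > 0$ such that $x^N$ lies in a subgroup of $S(F)$ for all
$x \in S(F)$; it depends on $S$ but not on $F$. Also, $S$ is a finite
disjoint union of locally closed subsets on each of which
$x \mapsto e(x)$ is a morphism.
\end{corollary}

\begin{proof}
Let $Y$ be a nonempty closed subset of $S$, and $X$ a nonempty
irreducible open subset of $Y$. The points of $S$ over the function
field $k(X)$ are the rational maps from $X$ to $S$; let $\xi$ be the
inclusion. Apply Theorem~\ref{thm:main} to $\xi$, viewing $k(X)$ as a
subfield of its algebraic closure. We obtain $n > 0$ and
$\varepsilon, \eta \in S(k(X))$ with
\[
\varepsilon^2 = \varepsilon, \quad
\varepsilon \xi^n \varepsilon = \xi^n, \quad
\varepsilon \eta \varepsilon = \eta, \quad
\xi^n \eta = \eta \xi^n = \varepsilon.
\]
On some nonempty open subset $U$ of $X$, both $\varepsilon$ and $\eta$
are morphisms and these identities hold at every point. So for all
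$x \in U$, the power $x^n$ lies in a subgroup of $S$ with neutral
element $\varepsilon(x)$, and $\varepsilon(x) = e(x)$ by
Remark~\ref{rem:index} (applied over $k$).

Begin with $Y = S$, and repeatedly replace $Y$ by its proper closed
subset $Y \setminus U$. As $S$ is noetherian, finitely many of the sets
$U$ exhaust $S$. Let $N$ be the largest of the corresponding exponents.
By Remark~\ref{rem:index}, $x^N$ lies in a subgroup of $S$ for all
$x \in S$, and in a subgroup of $S(F)$ when $x \in S(F)$.
\end{proof}

\end{document}
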